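# A Bernstein–von Mises Theorem at Rate $n^{3/8}$ for Generalized Fiducial Distributions under Interval Censoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernstein–von Mises (BvM) theorems for generalized fiducial distributions concern parameters that can be estimated at rate $\sqrt n$. Cui, Hannig and Kosorok asked what happens to the fiducial distribution of a distribution function when each subject is inspected a fixed number of times, a setting in which maximum likelihood converges at the cube-root rate. We answer this question for current status data and for mixed case censoring with separated inspections. At a fixed time point, the fiducial distribution is asymptotically normal in total variation on the scale $n^{-3/8}$. Its center is an exponential-kernel smoother whose bandwidth, of order $n^{-1/4}$, is produced by the fiducial argument itself. Its variance is twice the sampling variance of that center. When the true distribution function has Hölder smoothness above $3/2$, nominal 95% intervals therefore have limiting coverage 99.4%, although they are of smaller order than cube-root intervals. A universal change of level makes the coverage asymptotically exact. The threshold $3/2$ is sharp.

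## 1. Introduction

Generalized fiducial inference constructs a distribution on the parameter space from a data generating algorithm (DGA), without a prior (Hannig et al., 2016). Its main frequentist justification is the BvM property. Borgert and Hannig (2024) proved this property for finite-dimensional, locally asymptotically normal models. Their argument shows that the weight by which the generalized fiducial distribution (GFD) differs from the likelihood is locally flat, and so disappears in the limit.

Such theorems show that the GFD agrees to first order with maximum likelihood. They cannot explain why it often behaves differently. Hannig et al. (2016) list as an open problem the observation that fiducial intervals tend to be both conservative and short. Interval censoring gives a clear instance. Cui, Hannig and Kosorok (2024) constructed a nonparametric GFD for such data. In their simulations its intervals are short and conservative, and its median has about half the mean squared error of the nonparametric maximum likelihood estimator (NPMLE), or less. Their BvM theorem requires the censoring intervals to have length $o(n^{-2})$. They left open both the rate and the limit law for a fixed number of inspections.

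We determine both. In this problem the fiducial weight does not disappear. It acts locally as a Brownian prior with a correctly estimated drift, and it changes the rate from $n^{1/3}$ to $n^{3/8}$. The resulting procedure has no prior and no tuning parameter, improves on the NPMLE by a power of $n$, and gives valid intervals. We know of no earlier limit theorem for the GFD of a parameter that cannot be estimated at rate $\sqrt n$.

Section 2 reviews earlier work and the fiducial construction. Section 3 states the theorem and its consequences. Section 4 gives examples and compares the theory with published simulations. The proof is in the Supplementary Material that follows.

## 2. Background

### 2.1 Bernstein–von Mises results

Parametric fiducial BvM theorems were obtained by Hannig (2009, 2013), Sonderegger and Hannig (2014), Borgert and Hannig (2024), and Thomas and Hannig (2026). Cui and Hannig (2019) proved a functional version under right censoring, and Cui, Hannig and Edlefsen (2024) treated the Cox model. All of these results have norming $\sqrt n$.

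For current status data, the NPMLE at a point converges at rate $n^{1/3}$ to a multiple of Chernoff's distribution (Groeneboom and Wellner, 1992). Groeneboom (1996) proved the same for two separated inspections. Smoothing gives the rate $n^{2/5}$, given two derivatives and a suitable bandwidth (Groeneboom, Jongbloed and Witte, 2010).

On the Bayesian side, credible sets in infinite dimensions need not have their nominal coverage (Freedman, 1999). Chakraborty and Ghosal (2021) found over-coverage at the cube-root rate for projection posteriors in monotone regression, and proposed recalibrating the level. The closest analogue of our limit is due to Sniekers and van der Vaart (2015). They showed that pointwise credible intervals from a scaled Brownian motion prior are conservative for sufficiently smooth regression functions. There the prior and its scale are chosen by the statistician and the posterior is exactly Gaussian. Here the Gaussian structure and its scale both have to be derived.

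### 2.2 Mechanics of generalized fiducial inference

Subject $i$ has an event time $T_i\sim F_0$ and, independently, inspection times $0<C_1<\dots<C_K<\infty$, where $K\ge1$ may be random. The inspections divide $(0,\infty)$ into $K+1$ cells. We observe the cell $(l_i,r_i]$ that contains $T_i$. Subjects are i.i.d., and $\mathbf Y$ denotes the data. The case $K\equiv1$ is current status data.

We write $\varphi(l,r]=\varphi(r)-\varphi(l)$. Distribution functions, and the bounds below, are set to $0$ at $0$ and to $1$ at $\infty$.

Cui, Hannig and Kosorok (2024) use the DGA $T_i=F^{-1}(U_i)$ with independent uniform $U_i$. A vector $u\in(0,1)^n$ reproduces the data for some $F$ exactly when

$$u_i<u_j\quad\text{whenever } r_i\le l_j. \tag{2.1}$$

Let $U^*$ be uniform on the polytope (2.1). The GFD is the law of the set of distribution functions lying between

$$F^L(t)=\max\{U_i^*:r_i\le t\},\qquad F^U(t)=\min\{U_i^*:l_i>t\},$$

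where $\max\emptyset=0$ and $\min\emptyset=1$. A *selection* is any random $F^*$ with $F^L\le F^*\le F^U$. We write $P^*$ for fiducial probability given the data, and $R_{X\mid\mathbf Y}$ for the fiducial law of $X$.

## 3. A Bernstein–von Mises theorem under interval censoring

### 3.1 Motivation

Call $i$ a *record* if $r_i<\infty$ and $U_i^*>F^L(r_i-)$. The set $\mathcal S$ of records and the record values, which increase with $r_i$, determine $F^L$. Condition (2.1) says exactly that $U_j^*>F^L(l_j)$ for every $j$. Hence, given $\mathcal S$ and the record values, the other $U_i^*$ are independent and uniform on $(F^L(l_i),F^L(r_i))$. The law of $\mathcal S$ and the record values is

$$V^{-1}\prod_{i\notin\mathcal S}F^L(l_i,r_i]\ \prod_{i\in\mathcal S}du_i, \tag{3.1}$$

where $V$ is the volume of the polytope.

Formula (3.1) is exact; the rest of this subsection is heuristic. The formula is the likelihood times a weight on staircases, which takes the place of the parametric Jacobian. Suppose that near $t_0$ the inspections have intensity $g$, the slope of $F_0$ is $f$, and the information per subject and unit time is $I$.

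The weight offers jumps of size $u$ with intensity $ng\,dt\,du$. Tilting by $e^{-\lambda u}$ gives a compound Poisson process with slope $ng/\lambda^2$, so matching the slope $f$ requires $\lambda=(ng/f)^{1/2}$. Over a time span $h$ this process has variance $2fh/\lambda$, while the data determine a local average of $F_0$ with variance $1/(nIh)$. The two balance at $h\asymp n^{-1/4}$, where the standard deviation is of order $n^{-3/8}$.

### 3.2 Problem setup and regularity conditions

Assume that $C_1$ and $C_K$ have densities $g_{\rm first}$ and $g_{\rm last}$, and that the consecutive pairs $(C_{j-1},C_j)$ have intensity $g_{\rm pair}$. The intensity of inspections is then

$$g(t)=g_{\rm first}(t)+\int g_{\rm pair}(s,t)\,ds=g_{\rm last}(t)+\int g_{\rm pair}(t,s)\,ds .$$

Fix a time $t_0$.

**Assumption 1 (Local smoothness).** Near $t_0$, the function $g$ is Lipschitz and $F_0$ has a density $f$ with $|f(t)-f(t_0)|\le C|t-t_0|^{1/2}$. Moreover $f(t_0)>0$ and $g(t_0)>0$.

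**Assumption 2 (Inspection scheme).** One of the following holds.

(a) $K\equiv1$.

(b) The inspections lie in a compact interval $[\tau_1,\tau_2]$ with $t_0$ in its interior, and consecutive inspections are at least $\delta_0>0$ apart. On this interval $g_{\rm first}$ and $g_{\rm last}$ are Lipschitz, $g$ is positive, $0<F_0<1$, and $F_0$ has a density bounded away from $0$ and $\infty$. The function $g_{\rm pair}$ is Lipschitz on $[\tau_1,\tau_2]^2$.

Define

$$w(s,t)=\frac{g_{\rm pair}(s\wedge t,s\vee t)}{|F_0(t)-F_0(s)|},\qquad I(t)=\frac{g_{\rm first}(t)}{F_0(t)}+\frac{g_{\rm last}(t)}{1-F_0(t)}+\int w(s,t)\,ds .$$

In formulas for constants, $f,g,I$ denote the values at $t_0$. Put

$$\lambda_n=\Big(\frac{ng}{f}\Big)^{1/2},\qquad h_n=\Big(\frac{\lambda_n}{2nfI}\Big)^{1/2},\qquad \sigma_n^2=\frac1{2nIh_n}=\frac{f^{3/4}}{g^{1/4}(2I)^{1/2}}\,n^{-3/4}.$$

With the kernel $\mathcal K_n(t)=(2h_n)^{-1}e^{-|t-t_0|/h_n}\mathbf 1\{|t-t_0|\le h_n\log n\}$, define the central sequence and the bias by

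$$\Delta_n=\frac1{nI}\sum_{i=1}^n\frac{\mathcal K_n(l_i,r_i]}{F_0(l_i,r_i]},\qquad B_n=\int\mathcal K_n(t)\{F_0(t)-F_0(t_0)\}\,dt .$$

### 3.3 Main result

**Theorem 3.1.** *Let*

$$X_n=\frac{F^L(t_0)-F_0(t_0)}{\sigma_n},\qquad G_n=\lambda_n\{F^U(t_0)-F^L(t_0)\}.$$

*Under Assumptions 1 and 2,*

$$\Big\|R_{(X_n,G_n)\mid\mathbf Y}-N\Big(\frac{B_n+\Delta_n}{\sigma_n},1\Big)\otimes{\rm Exp}(1)\Big\|_{TV}\longrightarrow0\quad\text{in probability}.$$

*Moreover, $\Delta_n/\sigma_n$ converges in distribution to $N(0,1/2)$, and $B_n=O(\sigma_n)$. If $f(t)-f(t_0)=o(|t-t_0|^{1/2})$, then $B_n=o(\sigma_n)$.*

The proof has three stages.

1. Global estimates reduce the problem to a window around $t_0$, in which the fiducial law is described by a recursion for volumes of polytopes.
2. Functions of the form $\mu+1/(x-y)$ are shown to be exact barriers for the logarithmic derivative of that recursion. This localizes it on the scale $n^{-3/8}$, up to logarithms.
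3. Gaussian test functions identify the limit.

The theorem is pointwise. It does not cover inspections that can be arbitrarily close, or a discontinuous $g_{\rm pair}$.

### 3.4 Fiducial theory for estimators and intervals

Let $\Phi$ be the standard normal distribution function and $z=\Phi^{-1}(1-\alpha/2)$.

**Corollary 3.2.** *Suppose that Assumptions 1 and 2 hold and that $B_n/\sigma_n\to\beta$. Let $F^*$ be any selection.*

(i) *The fiducial median $\tilde F_n$ of $F^*(t_0)$ satisfies $\{\tilde F_n-F_0(t_0)\}/\sigma_n\to N(\beta,1/2)$ in distribution.*

(ii) *The equal-tailed fiducial interval of level $1-\alpha$ has length $2z\sigma_n\{1+o_P(1)\}$, and its coverage tends to*

$$\Phi\big(\sqrt2(z-\beta)\big)-\Phi\big(-\sqrt2(z+\beta)\big).$$

*Part (ii) also holds for the interval that takes its lower limit from $F^L$ and its upper limit from $F^U$.*

*Proof.* Since $\lambda_n\sigma_n\to\infty$, the gap $F^U(t_0)-F^L(t_0)$ is negligible on the scale $\sigma_n$. By Theorem 3.1, the fiducial $q$-quantile of any selection is $F_0(t_0)+B_n+\Delta_n+\sigma_n\Phi^{-1}(q)+o_P(\sigma_n)$. Both claims follow. ∎

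If $f$ is Hölder of any order above $1/2$, then $\beta=0$. The limiting coverage is then $2\Phi(\sqrt2z)-1$, which is 99.4% for $\alpha=0.05$. The fiducial interval of level $2\Phi(z/\sqrt2)-1$ has limiting coverage exactly $1-\alpha$. For 95% coverage this level is 83.4%. The correction requires no estimate of $f$, $g$ or $I$.

The gap is negligible pointwise, but not on the scale $n^{-1/2}$.

**Corollary 3.3.** *Suppose that Assumptions 1 and 2 hold at every point of an interval, and let $a$ be a probability density supported there. There are no statistics $\hat\theta_n$ for which the fiducial laws of $\sqrt n(\int aF^L-\hat\theta_n)$ and $\sqrt n(\int aF^U-\hat\theta_n)$ converge weakly, in probability, to the same fixed law.*

*Proof.* The two variables are ordered. If they had the same limit law, their difference $D_n$ would tend to zero in probability; to see this, compare the expectations of their arctangents. But Jensen's inequality gives

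$$E\min(D_n,1)\ge\int a(t)\,E\min\big(\sqrt n\{F^U(t)-F^L(t)\},1\big)\,dt ,$$

and the right side has a positive limit by Theorem 3.1 and bounded convergence. ∎

Cui, Hannig and Kosorok (2024) conjectured that a fiducial BvM theorem holds whenever the NPMLE converges at rate $\sqrt n$. For current status data the NPMLE of a smooth functional has this rate (Huang and Wellner, 1995). If the conjecture is read to include such functionals, with one limit for both bounds as in their theorem, then it is false.

## 4. Examples and published simulations

**Example 4.1 (Current status data).** Here $I=g/\{F_0(t_0)(1-F_0(t_0))\}$, so

$$\sigma_n^2=\Big\{\frac{F_0(t_0)(1-F_0(t_0))}{2}\Big\}^{1/2}\Big(\frac f{ng}\Big)^{3/4}.$$

Cui, Hannig and Kosorok (2024, Table 3 of the arXiv version) report mean squared errors at the median of $F_0$ in two scenarios. In the first, event and inspection times are standard exponential. In the second they are Gamma$(3,1)$ and uniform on $(0,5)$. The table compares their values with the asymptotic variance $\sigma_n^2/2$. All entries are multiplied by $10^4$, and no constant is fitted.

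| $n$ | 50 | 75 | 100 | 200 | 500 | 800 | 1000 |
|---|---|---|---|---|---|---|---|
| Scenario 1, NPMLE | 225 | 158 | 127 | 88 | 44 | 31 | 27 |
| Scenario 1, fiducial | 103 | 69 | 56 | 36 | 17 | 12 | 10 |
| Scenario 1, $\sigma_n^2/2$ | 94 | 69 | 56 | 33 | 17 | 12 | 10 |
| Scenario 2, NPMLE | 272 | 189 | 152 | 95 | 50 | 36 | 29 |
| Scenario 2, fiducial | 116 | 83 | 69 | 39 | 19 | 14 | 11 |
| Scenario 2, $\sigma_n^2/2$ | 110 | 81 | 65 | 39 | 20 | 14 | 12 |

Their intervals, which use an interpolating selection, are further from the limit. In Scenario 1 with $n=1000$ they report length $0.146$ and coverage 97.5%, against the asymptotic values $0.175$ and 99.4%. At this sample size the mean gap $1/\lambda_n=0.032$ is still comparable with $\sigma_n=0.045$, and their ratio decays only as $n^{-1/8}$. The recalibration of Section 3.4 should therefore be used with caution in moderate samples.

**Example 4.2 (The smoothness threshold).** Take current status data with $f(t)=f(t_0)+a\,{\rm sign}(t-t_0)|t-t_0|^{1/2}$ near $t_0$. Then $B_n\sim(a\sqrt\pi/2)h_n^{3/2}$, so $\beta$ is a fixed nonzero multiple of $a$. By Corollary 3.2, the limiting coverage is arbitrarily close to zero when $a$ is large. Thus smoothness $3/2$ of $F_0$ does not guarantee coverage, while any greater smoothness does. The rate $n^{-3/8}$ is the usual nonparametric rate $n^{-s/(2s+1)}$ at $s=3/2$.

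**Example 4.3 (Two inspections).** Let $(C_1,C_2)$ have density proportional to $(c_2-c_1-\delta_0)_+$ on $[\tau_1,\tau_2]^2$, with $2\delta_0<\tau_2-\tau_1$. Let $F_0$ be any gamma or Weibull law, and let $\tau_1>0$. Then the assumptions hold at every interior point, with $\beta=0$.

## Supplementary Material: proof of Theorem 3.1

Let $\mathbb P$ be the joint law of the data and $U^*$. Constants depend only on $F_0$, $t_0$ and the inspection scheme. The symbol $\tilde O$ hides powers of $\log n$. We drop the subscript from $\lambda_n,h_n,\sigma_n$ and put $\kappa=nIh$. Then

$$\lambda\asymp n^{1/2},\quad h\asymp n^{-1/4},\quad \kappa\asymp n^{3/4},\quad \lambda^2=\frac{ng}f,\quad\frac\kappa\lambda=\frac1{2fh},\quad\sigma^2=\frac1{2\kappa}. \tag{S.1}$$

Reversing time and replacing $u$ by $1-u$ exchanges left and right endpoints, and exchanges $F^L$ with $1-F^U$. The assumptions are unchanged by this *reflection*, so every one-sided statement below has a mirror image. Almost surely, no two subjects share an inspection time.

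We use four standard results.

- **(T1)** For a finite measure $Q$, the monotone functions with values in $[0,1]$ have bracketing entropy at most $C/\epsilon$ in $L_1(Q)$ and $L_2(Q)$ (van der Vaart and Wellner, 1996, Theorem 2.7.5).
- **(T2)** Suppose a uniformly bounded class has $L_2(P)$ norms below $\delta$ and $L_2(P)$ bracketing entropy at most $C/\epsilon$. Then $E\sup_\varphi|\sum_{i\le n}\{\varphi(Y_i)-P\varphi\}|\le C'(\sqrt{n\delta}+1/\delta)$ (van der Vaart, 1998, Lemma 19.36).
- **(T3)** Marginals of log-concave functions are log-concave (Prékopa, 1973).
- **(T4)** Log-concave densities that converge weakly to a continuous density converge uniformly (Cule and Samworth, 2010, Proposition 2).

### S1. Global estimates

Let $\nu$ be the expected counting measure of the $K+1$ cells. It is finite, because $K$ is bounded. An observation has law $F_0(l,r]\,d\nu$. By telescoping, $\int\varphi(l,r]\,d\nu=\varphi(\infty)-\varphi(0)$. The finite left endpoints and the finite right endpoints other than $0$ each have intensity $g$ under $\nu$. Put $e=F^L-F_0$ and $\|e\|^2=\int e^2g\,dt$.

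The first lemma uses the square-root device of Bayesian consistency proofs (Walker, 2004).

**Lemma S1.** *We have $|\mathcal S|=O_{\mathbb P}(\sqrt n)$ and $\|e\|=O_{\mathbb P}(n^{-1/4})$.*

*Proof.* The polytope contains the box $\prod_i(F_0(l_i),F_0(r_i)]$, so $V\ge\prod_iF_0(l_i,r_i]$. By (T1), cover the monotone functions by $e^{C\sqrt n}$ brackets $[F^-,F^+]$ of $L_1(g)$ size $n^{-1/2}$. For one such bracket put

$$D(l,r)=F^+(r)-F^-(l)+2n^{-1/2}.$$

For $F$ in the bracket, $D\ge F(l,r]$ and $\int D\,d\nu\le1+Cn^{-1/2}$.

The ordered record values range over a set of volume $1/|\mathcal S|!$, and $2^k/k!\le e^{\sqrt n}(2n^{-1/2})^k$. Summing (3.1) over $\mathcal S$ therefore gives

$$E^*\big[2^{|\mathcal S|};\,F^L\in[F^-,F^+]\big]\le e^{\sqrt n}\prod_{i=1}^n\frac{D(l_i,r_i)}{F_0(l_i,r_i]}. \tag{S.2}$$

Take expectations and sum over brackets. This yields $E2^{|\mathcal S|}\le e^{C\sqrt n}$, which proves the first claim.

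Let $H^2(F)=\int(F(l,r]^{1/2}-F_0(l,r]^{1/2})^2d\nu$. Suppose the bracket contains an $F$ with $H^2(F)\ge Mn^{-1/2}$. Since $\int(D^{1/2}-F(l,r]^{1/2})^2d\nu\le Cn^{-1/2}$, we get

$$\int\{D\,F_0(l,r]\}^{1/2}d\nu\le1+(C-M/4)n^{-1/2}.$$

The fiducial probability of the bracket is at most one, so it is at most the square root of the right side of (S.2). Its expectation is therefore at most $e^{(C-M/4)\sqrt n}$. Summing over brackets with $M$ large shows that $H^2(F^L)=O_{\mathbb P}(n^{-1/2})$.

Finally, $\int e(l,r]^2d\nu\le4H^2(F^L)$. Each $e(C_j)$ is a sum of at most $K$ cell increments, so $\|e\|^2\le CH^2(F^L)$. ∎

If $e(t)=x$, monotonicity forces $|e|\ge|x|/2$ on an interval of length of order $|x|$ on one side of $t$. Consequently

$$\sup|e|=O_{\mathbb P}(n^{-1/6}) \tag{S.3}$$

on a neighborhood of $t_0$. In case (b) this holds on every compact subinterval of $(\tau_1,\tau_2)$.

The next lemma is needed only in case (b). It follows the treatment of smooth functionals of the NPMLE by Geskus and Groeneboom (1997). The score equations of the NPMLE are replaced by an exact property of $U^*$.

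**Lemma S2.** *Under Assumption 2(b), $\int_{\tau_1}^{\tau_2}ve\,dt=O_{\mathbb P}(n^{-1/2})$ for every Lipschitz function $v$.*

*Proof.* For bounded $\psi$ and $\chi$ vanishing at $0$ and $\infty$,

$$\int\frac{\psi(l,r]\,\chi(l,r]}{F_0(l,r]}\,d\nu=\int\chi(t)\Big\{I(t)\psi(t)-\int w(s,t)\psi(s)\,ds\Big\}dt. \tag{S.4}$$

The functions $I$ and $w$ are Lipschitz, and $I$ is positive. The operator in braces is thus an invertible operator on $C[\tau_1,\tau_2]$ minus a compact one. It is injective. Indeed, if it annihilates $\psi$, then (S.4) with $\chi=\psi$ gives $\psi(l,r]=0$ $\nu$-almost everywhere. Telescoping shows that $\psi$ vanishes at all inspections, and hence everywhere because $g>0$.

By the Fredholm alternative, the expression in braces equals $v$ for some continuous $\psi$. The equation itself shows that $\psi$ is Lipschitz.

Put $\varphi=\psi\circ F_0^{-1}$ on $[F_0(\tau_1),F_0(\tau_2)]$, and extend it linearly so that $\varphi(0)=\varphi(1)=0$. Let

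$$\Psi_F(l,r)=\frac{(\varphi\circ F)(l,r]}{F(l,r]}.$$

Let $\mathcal F$ consist of the monotone $F$ with $F(l,r]\ge c$ whenever $l,r\in[\tau_1,\tau_2]$ and $r-l\ge\delta_0$. For small $c>0$ this class contains $F_0$, and by (S.3) it contains $F^L$ with probability tending to one.

On $\mathcal F$, the function $\Psi_F$ is a bounded Lipschitz function of $(F(l),F(r))$ on each of the three types of cell. For first and last cells this holds, after extension by continuity, because $\varphi$ is linear near $0$ and $1$.

Up to a null set, the polytope (2.1) is a union of congruent simplices, one for each admissible ordering (Stanley, 1986). The order statistics of $U^*$ are therefore distributed as those of an i.i.d. uniform sample. Since $\int_0^1\varphi'=0$, it follows that $\sum_i\varphi'(U_i^*)=O_{\mathbb P}(\sqrt n)$.

Given the records and their values, the terms with $i\notin\mathcal S$ are independent and bounded, with means $\Psi_{F^L}(l_i,r_i)$. Chebyshev's inequality and Lemma S1 give $\sum_{i\le n}\Psi_{F^L}(l_i,r_i)=O_{\mathbb P}(\sqrt n)$. By (T1) and (T2),

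$$\int\Psi_{F^L}F_0(l,r]\,d\nu=O_{\mathbb P}(n^{-1/2}).$$

Telescoping gives $\int\Psi_{F^L}F^L(l,r]\,d\nu=0$. Hence $\int\Psi_{F^L}\,e(l,r]\,d\nu=O_{\mathbb P}(n^{-1/2})$. Replacing $\Psi_{F^L}$ by $\Psi_{F_0}$ changes this integral by $O(\|e\|^2)=O_{\mathbb P}(n^{-1/2})$. By (S.4), the resulting integral is $\int ve$. ∎

### S2. Reduction to a window

Let $\omega=n^{-1/7}$ and $\mathcal W=(t_0-\omega,t_0+\omega]$. For large $n$, each subject has at most one endpoint in $\mathcal W$. Call the subject *inner* if it has one, and *outer* otherwise. List the endpoints in $\mathcal W$ as $c_1<c_2<\cdots$, and let $u_k$ be the auxiliary variable belonging to $c_k$.

- If $c_k$ is the right endpoint of $(l,c_k]$, put $a_k=F^L(l)$ and $\rho_k(x)=s_k(x)=1/(x-a_k)$.
- If $c_k$ is the left endpoint of $(c_k,r]$, put $b_k=F^U(r)$ and $\rho_k(x)=-s_k(x)=1/(b_k-x)$.

Write $\rho_k$ and $s_k$ for the values at $x=F_0(c_k)$. Let $\rho_k^0$ be the reciprocal of the $F_0$-probability of the subject's cell, and let $s_k^0=\pm\rho_k^0$ have the sign of $s_k$. Put $A^-=F^L(t_0-\omega)$ and $A^+=F^U(t_0+\omega)$.

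These quantities depend only on the data and the outer variables, which together we call the *configuration*. Given the configuration, the inner variables are uniform subject to

$$\begin{gathered}a_k<u_k<A^+\ \ (c_k\text{ right}),\qquad A^-<u_k<b_k\ \ (c_k\text{ left}),\\ u_j<u_k\ \ (c_j\text{ right},\ c_k\text{ left},\ j<k).\end{gathered} \tag{S.5}$$

For an interval $J\subset\mathcal W$, let $D_J=h+\sup_{t\in J}|t-t_0|$. Write $\sum_J$ for a sum over $c_k\in J$. Write $\sum_J'$ for such a sum restricted to the left endpoints, or restricted to the right endpoints.

Fix a small constant $c_*>0$. A configuration is *regular* if the following hold for both versions of $\sum'_J$ and all intervals $J\subset\mathcal W$ with $|J|\le h\log n$.

- **(R1)** $|A^\pm-F_0(t_0\pm\omega)|\le n^{-1/6}\log n$, all $a_k\le F_0(t_0)-2c_*$, and all $b_k\ge F_0(t_0)+2c_*$.
- **(R2)** $|\sum_J'(\rho_k-\rho_k^0)|\le(n^{1/3}+n^{3/4}|J|D_J)\log n$.
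- **(R3)** $|\sum_J'\rho_k^0-n\int_Jg|\le\{n^{1/3}+(n|J|)^{1/2}\}\log n$.
- **(R4)** $|\sum_J\rho_k^2-n\int_JI|\le n^{1/2}\log^2n$.

**Lemma S3.** *The configuration is regular with $\mathbb P$-probability tending to one.*

*Proof.* Condition (R1) follows from (S.3), its reflection, and the separation of inspections.

The variables $\rho_k^0$ are bounded, and the means of $\sum'_J\rho_k^0$ and $\sum_J(\rho_k^0)^2$ are $n\int_Jg$ and $n\int_JI$. Apply Bernstein's inequality to the intervals with endpoints on a grid of mesh $1/n$, and extend to all intervals by monotonicity in $J$. This gives (R3), and it gives (R4) for $\rho_k^0$ with a smaller error. In case (a) we have $\rho_k=\rho_k^0$, so the proof is complete.

In case (b), reflection lets us consider only right endpoints. For $j=1,2$ take the functions

$$\mathbf 1\{r\in J\}\big[\{F_0(r)-F(l)\}^{-j}-F_0(l,r]^{-j}\big].$$

Here $J$ is as above, and $F$ is monotone with $\|F-F_0\|\le Mn^{-1/4}$ and $F(t_0-\delta_0/2)\le F_0(t_0)-2c_*$. These functions are uniformly bounded. Their squared $L_2(P)$ norms are $O(|J|n^{-1/2})=o(n^{-2/3})$, and their bracketing entropy is at most $C/\epsilon$. By (T2) with $\delta=n^{-1/3}$, their sums differ from their means by $O_{\mathbb P}(n^{1/3})$, uniformly in $J$ and $F$.

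Now evaluate the means at $F=F^L$. For $j=2$ the mean is $O(n|J|\|e\|)=O_{\mathbb P}(n^{1/2}\log n)$, which gives (R4). For $j=1$ it is

$$n\int_J\Big\{\int_{l<t}w(l,t)e(l)\,dl+O(\|e\|^2)\Big\}dt .$$

The function $w(l,t)\mathbf 1\{l<t\}$ is Lipschitz, because $w$ vanishes near the diagonal. Replacing $t$ by $t_0$ in the inner integral therefore costs $O(D_J\|e\|)$. At $t_0$ that integral is $O_{\mathbb P}(n^{-1/2})$ by Lemma S2. Since $D_J\ge h$, (R2) follows. ∎

Until Section S5 we fix a regular configuration. All estimates are uniform over such configurations. Put

$$E_J=\{n^{1/3}+(n|J|)^{1/2}+n^{3/4}|J|D_J\}\log n .$$

Since $g(\cdot)$ and $I(\cdot)$ are Lipschitz near $t_0$,

$$\begin{gathered}\sum\nolimits_Js_k=O(E_J),\qquad\sum\nolimits_J'\rho_k=ng|J|+O(E_J+n|J|D_J),\\ \sum\nolimits_J\rho_k^2=nI|J|+O(n^{1/2}\log^2n+n|J|D_J).\end{gathered} \tag{S.6}$$

As $\rho_k\ge1$, the last estimate also bounds the number of endpoints in $J$.

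Let $x_+=F_0(t_0)+c_*$. For $t\le t_0$ and $x\le x_+$, define $Z_t(x)$ as the volume of the vectors $(u_k:c_k\le t)$ with two properties:

- they satisfy (S.5), with the bound $A^+$ omitted;
- the maximum of $A^-$ and their right-endpoint coordinates is at most $x$.

Write $Z_k=Z_{c_k}$ and $Z_0=\mathbf 1\{x\ge A^-\}$. Integrating out $u_k$ gives

$$Z_k(x)=\begin{cases}(x-a_k)Z_{k-1}(x),&c_k\text{ right},\\[2pt](b_k-x)Z_{k-1}(x)+\int_{-\infty}^xZ_{k-1},&c_k\text{ left}.\end{cases} \tag{S.7}$$

The second line is $\int_{(-\infty,x]}(b_k-y)\,dZ_{k-1}(y)$, integrated by parts.

Each $Z_k$ is nondecreasing, vanishes to the left of $A^-$, and is a positive polynomial on $[A^-,x_+]$. It is log-concave by (T3), since the defining constraints are jointly convex in $(u,x)$. Put $p_k=Z_k'/Z_k\ge0$ for $x>A^-$, and $p_k=\infty$ for $x\le A^-$.

### S3. Barriers

We say that $Z_k$ has property

- $\mathsf U(\mu,y)$ if $p_k(x)\le\mu+1/(x-y)$ for all $x\in(y,x_+]$;
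- $\mathsf L(\mu,y)$ if $p_k(x)\ge\mu+1/(x-y)$ for all $x<y$.

Property $\mathsf U$ persists when $\mu$ or $y$ is increased. Property $\mathsf L$ persists when $\mu$ or $y$ is decreased.

**Lemma S4.** *Let $\mu>0$, let $y$ and $y^\circ$ be within $c_*/2$ of $F_0(t_0)$, and put $\rho=\rho_k(y^\circ)$. Define*

$$(\mu',y')=\begin{cases}(\mu+\rho,\ y),&c_k\text{ right},\\[2pt]\Big(\dfrac{\mu^2}{\mu+\rho},\ y+\dfrac{\rho}{\mu(\mu+\rho)}\Big),&c_k\text{ left}.\end{cases}$$

*If $y^\circ\le y$ and $Z_{k-1}$ has $\mathsf U(\mu,y)$, then $Z_k$ has $\mathsf U(\mu',y')$. If $y^\circ\ge y$ and $Z_{k-1}$ has $\mathsf L(\mu,y)$, then $Z_k$ has $\mathsf L(\mu',y')$.*

*Proof.* At a right endpoint, $p_k=p_{k-1}+\rho_k(x)$. Since $\rho_k(\cdot)$ is decreasing, both claims follow.

At a left endpoint, $\rho_k(\cdot)$ is increasing, and (S.7) gives

$$p_k(x)=\frac{p_{k-1}(x)}{1+\rho_k(x)m(x)},\qquad m(x)=\int_0^\infty\frac{Z_{k-1}(x-u)}{Z_{k-1}(x)}\,du .$$

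Put $z=x-y$, $\delta=y'-y$ and $\bar m=1/\mu-1/(\mu^2z)$. Direct calculation gives

$$\frac{\mu+1/z}{1+\rho\bar m}=\mu'+\frac{c}{z-\delta},\qquad c=\frac{\mu(\mu+2\rho)}{(\mu+\rho)^2}\in(0,1]. \tag{S.8}$$

The denominator on the left is positive if $z>\delta$ or $z<0$.

Suppose that $\mathsf U(\mu,y)$ holds and $z>\delta$. Integrating the bound on $p_{k-1}$ gives

$$Z_{k-1}(x-u)/Z_{k-1}(x)\ge e^{-\mu u}(1-u/z)$$

for $u<z$, and this inequality is trivial for $u\ge z$. Hence $m(x)\ge\bar m$. Also $\rho_k(x)\ge\rho$. So $p_k(x)$ is at most the quantity in (S.8), which is at most $\mu'+1/(x-y')$.

Suppose that $\mathsf L(\mu,y)$ holds, $z<0$ and $x>A^-$. The same integration gives the reverse inequality for all $u>0$, so $m(x)\le\bar m$. Also $\rho_k(x)\le\rho$. So $p_k(x)$ is at least the quantity in (S.8), which is now at least $\mu'+1/(x-y')$. For $y\le x<y'$ the claimed lower bound is negative, because $1/\delta>\mu'$, and so it holds trivially. ∎

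**Lemma S5.** *Let $\varepsilon=n^{-3/8}\log^2n$. For large $n$ and every $t\in[t_0-h\log n,t_0]$, the function $Z_t$ has properties $\mathsf U(\lambda,F_0(t)+\varepsilon)$ and $\mathsf L(\lambda,F_0(t)-\varepsilon)$.*

*Proof.* Divide $(t_0-\omega,t]$ into $N$ blocks of equal length $h'=\{1+o(1)\}h$, and put $v_i=t-ih'$. Define

$$\varepsilon_0=\varepsilon,\qquad d_i=\min(\varepsilon_i,h/\log n),\qquad\varepsilon_{i+1}=\varepsilon_i+d_i/20 .$$

Then $d_i=\min\{\varepsilon(21/20)^i,h/\log n\}$ and $\varepsilon_N\asymp\omega/\log n$.

We prove by downward induction on $i$ that $Z_{v_i}$ has $\mathsf U(\lambda,F_0(v_i)+\varepsilon_i)$. For $i=N$ this follows from (R1), since $Z_{v_N}=Z_0$ and $\varepsilon_N\gg n^{-1/6}\log n$.

Consider the block $(v_{i+1},v_i]$, and write $d=d_i$. For a subinterval $J$ of the block, $D_J\le C\min\{h(i+\log n),\omega\}$. Hence $hD_J^{1/2}=o(d)$, uniformly in $i$. By (S.1), (S.6) and Assumption 1,

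$$\sum\nolimits_Js_k=o(\kappa d),\qquad\sum\nolimits_J\rho_k^2=\kappa|J|/h+o(\kappa),\qquad\lambda^{-2}\sum\nolimits_J'\rho_k=f|J|+o(d),$$

and the increment of $F_0$ over $J$ is $f|J|+o(d)$.

Start the recursion of Lemma S4 at

$$\mu=\lambda+\kappa d/3,\qquad y=F_0(v_{i+1})+\varepsilon_{i+1},$$

and at step $k$ use $y^\circ=F_0(c_k)+d/2$. As long as $\mu\ge\lambda/2$, step $k$ changes $\mu$ by

$$s_k(y^\circ)+O(1/\lambda)=s_k-\rho_k^2d/2+O(d^2+1/\lambda).$$

There are $O(\kappa)$ steps in the block. So at time $v_{i+1}+uh$, for $0\le u\le h'/h$,

$$\mu=\lambda+\kappa d\Big\{\frac13-\frac u2+o(1)\Big\}=\lambda\Big[1+\frac d{2fh}\Big\{\frac13-\frac u2+o(1)\Big\}\Big]. \tag{S.9}$$

Since $d/h\to0$, the condition $\mu\ge\lambda/2$ holds throughout. A left endpoint at that time increases $y$ by

$$\frac{\rho_k}{\lambda^2}\Big[1-\frac d{fh}\Big\{\frac13-\frac u2+o(1)\Big\}\Big].$$

Summing these increments gives

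$$y-F_0(v_{i+1}+uh)=\varepsilon_{i+1}-d\Big(\frac u3-\frac{u^2}4\Big)+o(d). \tag{S.10}$$

We have $u/3-u^2/4\le1/9$ and $\varepsilon_{i+1}\ge d$. So $y\ge y^\circ$ before every step, and Lemma S4 applies throughout the block. At the end of the block, (S.9) gives $\mu\le\lambda$, and (S.10) gives

$$y-F_0(v_i)=\varepsilon_{i+1}-d/12+o(d)\le\varepsilon_i .$$

This completes the induction.

For $\mathsf L$, replace $d$ and $\varepsilon_i$ by their negatives in the starting values, in $y^\circ$, and in (S.9) and (S.10). All the inequalities reverse. The initial case holds because $F_0(v_N)-\varepsilon_N\le A^-$. ∎

### S4. The Gaussian shape

Let $\eta(t)=F_0(t)-F_0(t_0)-f\cdot(t-t_0)$, so that $\eta(t)=O(|t-t_0|^{3/2})$. With $J_-=(t_0-h\log n,t_0]$, define

$$S_-=\sum\nolimits_{J_-}e^{-|c_k-t_0|/h}s_k^0+nI\int_{J_-}e^{-|t-t_0|/h}\eta(t)\,dt .$$

Define $S_+$ by the same formula on $J_+=(t_0,t_0+h\log n]$. Both depend on the data alone, and

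$$\sigma^2(S_-+S_+)=\Delta_n+B_n. \tag{S.11}$$

The next proof computes a Laplace transform, as in Castillo and Rousseau (2015). Its test functions follow a backward Kalman recursion.

**Lemma S6.** *Along any sequence of regular configurations with $\sigma S_-\to s\in\mathbb R$,*

$$\log\frac{Z_{t_0}(F_0(t_0)+\sigma z)}{Z_{t_0}(F_0(t_0))}-\lambda\sigma z\longrightarrow sz-\frac{z^2}4,$$

*locally uniformly in $z$.*

*Proof.* **Step 1: test functions.** Let $k_0<k\le k_1$ index the endpoints in $J_-$. There are $\tilde O(n^{3/4})$ of them. Put $\gamma_k=2\kappa\rho_k/\lambda^3$ at left endpoints and $\gamma_k=0$ at right endpoints.

For $|\theta|\le n^{3/8}\log n$, start from $(m_{k_1},\kappa_{k_1},\pi_{k_1},\xi_{k_1})=(F_0(t_0),\kappa,1,\theta)$ and define backwards

$$\begin{aligned}m_{k-1}&=m_k-\lambda\gamma_k/(2\kappa),&\kappa_{k-1}&=\kappa_k+\rho_k^2-\kappa\gamma_k,\\ \pi_{k-1}&=(1-\gamma_k)\pi_k,&\xi_{k-1}&=(1-\gamma_k)\xi_k+\tilde s_k,\end{aligned}$$

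where $\tilde s_k=s_k+\rho_k^2\{F_0(c_k)-m_{k-1}\}$. Only $\xi_k$ depends on $\theta$.

For $J\subset J_-$, (S.1) and (S.6) give $\sum_J\gamma_k=|J|/h+\tilde O(n^{-1/4})$ and $\sum_J\rho_k^2=\kappa|J|/h+\tilde O(n^{1/2})$. Therefore

$$\begin{gathered}F_0(c_k)-m_{k-1}=\eta(c_k)+\tilde O(n^{-1/2}),\qquad\kappa_k=\kappa+\tilde O(n^{1/2}),\\ \pi_{k-1}=e^{-(t_0-c_k)/h}\{1+\tilde O(n^{-1/4})\},\qquad\pi_{k_0}=O(1/n).\end{gathered} \tag{S.12}$$

We have $\xi_k=\theta\pi_k+\sum_{j>k}(\pi_k/\pi_{j-1})\tilde s_j$, and the weights in this sum are monotone and at most one. Summation by parts gives $\xi_k=O(n^{3/8}\log^{5/2}n)$.

Put $R=n^{-3/8}\log^3n$. Then $\xi_k=o(\kappa R)$, $\kappa R=o(\lambda)$ and $\varepsilon+|F_0(c_k)-m_k|=o(R)$. Let $Q(y)=y^2/2$ for $|y|\le R$, and $Q(y)=R|y|-R^2/2$ otherwise. Define

$$\psi_k(x)=\exp\{-\lambda x+\xi_k(x-m_k)-\kappa_kQ(x-m_k)\},\qquad H_k(\theta)=\int_{-\infty}^{x_+}Z_k\psi_k\,dx .$$

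By Lemma S5, the logarithmic derivative of $Z_k\psi_k$ is at most $-\kappa R/7$ for $x\ge m_k+R/6$. It is at least $\kappa R/7$ for $x\le m_k-R/6$. Shifting by $R/6$ shows that, for $k_0\le k\le k_1$,

$$\frac1{H_k}\int_{|x-m_k|>R/3}Z_k\psi_k\,dx\le2e^{-\kappa R^2/42}=o(n^{-2}). \tag{S.13}$$

**Step 2: one step of the recursion.** By (S.7) and Fubini's theorem, $H_k=\int^{x_+}Z_{k-1}\psi_k^\dagger$, where

$$\psi_k^\dagger(x)=\begin{cases}(x-a_k)\psi_k(x),&c_k\text{ right},\\[2pt](b_k-x)\psi_k(x)+\int_x^{x_+}\psi_k,&c_k\text{ left}.\end{cases}$$

Put $y=x-m_{k-1}$. We claim that for $|y|\le R/3$,

$$\log\psi_k^\dagger(x)=\log\psi_{k-1}(x)+C_k+\frac{\gamma_k\xi_k^2}{2\kappa}+\tilde O(n^{-7/8}). \tag{S.14}$$

Here and below, $C_k$ denotes a bounded quantity that depends on neither $x$ nor $\theta$.

Taylor expansion about $F_0(c_k)$ shows that $\log(x-a_k)$, or $\log(b_k-x)$, equals

$$C_k+\tilde s_ky-\rho_k^2y^2/2+\tilde O(n^{-9/8}). \tag{S.15}$$

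This proves (S.14) at right endpoints.

At a left endpoint put $q=\kappa_k(x-m_k)-\xi_k=\tilde O(n^{3/8})$. Since $-\psi_k'/\psi_k\ge\lambda/2$ everywhere,

$$\begin{aligned}\frac{\int_x^{x_+}\psi_k}{\psi_k(x)}&=\int_0^{R/2}e^{-(\lambda+q)u-\kappa_ku^2/2}\,du+O(e^{-\lambda R/4})\\ &=\frac1\lambda-\frac{\kappa_k}{\lambda^3}-\frac q{\lambda^2}+\frac{q^2}{\lambda^3}+\tilde O(n^{-7/8}).\end{aligned}$$

Also $1/(b_k-x)=\rho_k+\tilde O(n^{-3/8})$. Hence

$$\log\psi_k^\dagger=\log\psi_k+\log(b_k-x)+C_k-(m_k-m_{k-1})q+\frac{\gamma_kq^2}{2\kappa}+\tilde O(n^{-7/8}).$$

Completing the square gives, exactly,

$$\log\psi_k-(m_k-m_{k-1})q=-\lambda x+\xi_ky-\kappa_ky^2/2+C_k .$$

By (S.12), $q=\kappa y-\xi_k+\tilde O(n^{1/8})$, so

$$\frac{\gamma_kq^2}{2\kappa}=\frac{\kappa\gamma_ky^2}2-\gamma_k\xi_ky+\frac{\gamma_k\xi_k^2}{2\kappa}+\tilde O(n^{-1}).$$

Adding (S.15) proves (S.14).

On all of $[A^-,x_+]$, the function $\log(\psi_k^\dagger/\psi_{k-1})$ is bounded. Indeed, $\log(\psi_k^\dagger/\psi_k)$ is bounded by (R1), the increments of $\xi_k$ and $\kappa_k$ are $O(1)$, and $\kappa R(m_k-m_{k-1})=o(1)$. Together with (S.13) and (S.14), this yields

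$$\log H_k(\theta)=\log H_{k-1}(\theta)+C_k+\frac{\gamma_k\xi_k(\theta)^2}{2\kappa}+\tilde O(n^{-7/8}). \tag{S.16}$$

**Step 3: summation.** We have $\xi_k(\theta)=\xi_k(0)+\theta\pi_k$. Since $\theta\pi_{k_0}=o(1)$, it follows that $H_{k_0}(\theta)/H_{k_0}(0)\to1$.

The differences $V_k=\xi_k(\theta)^2-\xi_k(0)^2$ satisfy

$$V_{k-1}=(1-\gamma_k)^2V_k+2\theta\pi_{k-1}\tilde s_k,\qquad V_{k_1}=\theta^2 .$$

With $S=\sum_k\pi_{k-1}\tilde s_k$, telescoping gives

$$\sum_k(2\gamma_k-\gamma_k^2)V_k=\theta^2+2\theta S-V_{k_0}.$$

Both $V_{k_0}$ and $\sum_k\gamma_k^2V_k$ are $o(\kappa)$. The errors in (S.16) sum to $\tilde O(n^{-1/8})$. Therefore

$$\log\frac{H_{k_1}(\theta)}{H_{k_1}(0)}=\frac{\theta^2+2\theta S}{4\kappa}+o(1). \tag{S.17}$$

**Step 4: identification of $S$.** The weights $\pi_{k-1}$ and $e^{-(t_0-c_k)/h}$ both increase with $k$. Write each as the integral over $v\in(0,1)$ of the indicator that it exceeds $v$. By (S.12), for each $v$ the two index sets differ by a run of consecutive endpoints lying in an interval of length $\tilde O(n^{-1/2})$. By (S.6), the sum of $s_k$ over such a run is $\tilde O(n^{1/3})$.

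By (R2) and summation by parts, replacing $s_k$ by $s_k^0$ then costs a further $\tilde O(n^{1/3})$. Thus

$$\sum_k\pi_{k-1}s_k=\sum_ke^{-(t_0-c_k)/h}s_k^0+\tilde O(n^{1/3}).$$

The function $e^{-(t_0-t)/h}\eta(t)$ has supremum and total variation $\tilde O(n^{-3/8})$ on $J_-$. So (S.6) and (S.12) give

$$\sum_k\pi_{k-1}\rho_k^2\{F_0(c_k)-m_{k-1}\}=nI\int_{J_-}e^{-(t_0-t)/h}\eta(t)\,dt+\tilde O(n^{1/4}).$$

Hence $\sigma(S-S_-)\to0$.

**Step 5: conclusion.** Take $\theta=\zeta/\sigma$ in (S.17), with $\zeta$ fixed. Under the density $Z_{k_1}\psi_{k_1}/H_{k_1}$ with $\theta=0$, the variable $z=\{x-F_0(t_0)\}/\sigma$ has moment generating function tending to $e^{s\zeta+\zeta^2/2}$. It therefore converges weakly to $N(s,1)$.

Its density is log-concave, so by (T4) it converges uniformly to the $N(s,1)$ density. On bounded sets of $z$, this density is proportional to $Z_{t_0}(x)e^{-\lambda x}e^{-z^2/4}$. The lemma follows. ∎

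### S5. Completion of the proof

Write $Z=Z_{t_0}$ and $p=Z'/Z$. Let $\tilde Z(x)$ be the reflected volume. It is built from the inner variables with $c_k>t_0$, and requires that the minimum of $A^+$ and the left-endpoint coordinates exceed $x$. Put $\tilde p=-\tilde Z'/\tilde Z$.

By (S.5), the two halves of the window interact only through the condition $F^L(t_0)<F^U(t_0)$. Given the configuration, the pair $(F^L(t_0),F^U(t_0))$ therefore has law

$$\mathcal D^{-1}\,\mathbf 1\{x<x'\}\,dZ(x)\,\{-d\tilde Z(x')\}, \tag{S.18}$$

where $\mathcal D$ is a normalizing constant.

Take any sequence of regular configurations with $\sigma S_\pm\to s_\pm\in\mathbb R$. Put $x_0=F_0(t_0)$ and $x=x_0+\sigma z$. Reflection changes the signs of $z$, $s_k^0$ and $\eta$. So Lemma S6 and its mirror image give, locally uniformly,

$$\frac{Z(x)\tilde Z(x)}{Z(x_0)\tilde Z(x_0)}\longrightarrow\exp\{(s_-+s_+)z-z^2/2\}. \tag{S.19}$$

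By log-concavity, the left side is bounded by $C'e^{-|z|}$ for large $n$.

When concave functions converge to a differentiable limit, their derivatives converge locally uniformly. Hence $\sigma(p-\lambda)$ and $\sigma(\tilde p-\lambda)$ are locally bounded in $z$. Since $\lambda\sigma\to\infty$, both $p/\lambda$ and $\tilde p/\lambda$ tend to one locally uniformly.

Split (S.18) according to whether $x\le x_0<x'$, or $x>x_0$, or $x'\le x_0$. This gives

$$\mathcal D=Z(x_0)\tilde Z(x_0)+\int_{x>x_0}pZ\tilde Z\,dx+\int_{x<x_0}\tilde pZ\tilde Z\,dx .$$

By log-concavity, $p\le p(x_0)$ in the first integral and $\tilde p\le\tilde p(x_0)$ in the second. Dominated convergence yields

$$\mathcal D\sim\lambda\sigma Z(x_0)\tilde Z(x_0)\int e^{(s_-+s_+)z-z^2/2}\,dz .$$

Put $x'=x+v/\lambda$ with $v>0$. Then $\tilde Z(x')/\tilde Z(x)\to e^{-v}$. The absolutely continuous part of the conditional law of $(X_n,G_n)$ has density

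$$\frac\sigma{\lambda\mathcal D}\,p(x)\tilde p(x')Z(x)\tilde Z(x')\longrightarrow\frac1{\sqrt{2\pi}}\,e^{-(z-s_--s_+)^2/2}\,e^{-v}.$$

The limit is a probability density, so Scheffé's lemma gives convergence in total variation.

Fix $M$. By (S.11) and a subsequence argument, the total variation distance between the conditional law of $(X_n,G_n)$ and $N((B_n+\Delta_n)/\sigma,1)\otimes{\rm Exp}(1)$ tends to zero, uniformly over regular configurations with $|\sigma S_\pm|\le M$.

The variables $\sigma S_\pm$ are bounded in probability. Their random parts are centered with variance $O(\sigma^2nh)=O(1)$, and their deterministic parts are $O(\sigma nh^{5/2})=O(1)$.

The fiducial law is the mixture of the conditional laws over the outer variables, and the approximating law depends only on the data. By Lemma S3, irregular configurations have $P^*$-probability $o_P(1)$. Letting $n\to\infty$ and then $M\to\infty$ proves the total variation statement.

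The summands of $\Delta_n$ are i.i.d., centered by telescoping, and bounded by $C/(nh)=o(\sigma)$. At most one endpoint of a cell lies in the support of $\mathcal K_n$, so

$${\rm Var}\,\Delta_n=\frac1{nI^2}\int\mathcal K_n(t)^2I(t)\,dt\sim\frac1{4nIh}=\frac{\sigma^2}2 .$$

Lindeberg's theorem gives $\Delta_n/\sigma\to N(0,1/2)$ in distribution.

Finally, $B_n=\int\mathcal K_n\eta$ by symmetry of the kernel. Hence $B_n=O(h^{3/2})=O(\sigma)$, and $B_n=o(\sigma)$ when $\eta(t)=o(|t-t_0|^{3/2})$. ∎

## References

Borgert, J. E. and Hannig, J. (2024). A Bernstein–von Mises theorem for generalized fiducial distributions. arXiv:2401.17961.

Castillo, I. and Rousseau, J. (2015). A Bernstein–von Mises theorem for smooth functionals in semiparametric models. *Ann. Statist.* 43.

Chakraborty, M. and Ghosal, S. (2021). Coverage of credible intervals in nonparametric monotone regression. *Ann. Statist.* 49.

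Cui, Y. and Hannig, J. (2019). Nonparametric generalized fiducial inference for survival functions under censoring. *Biometrika* 106.

Cui, Y., Hannig, J. and Edlefsen, P. (2024). Semiparametric fiducial inference for Cox models. arXiv:2404.18779.

Cui, Y., Hannig, J. and Kosorok, M. R. (2024). A unified nonparametric fiducial approach to interval-censored data. *J. Amer. Statist. Assoc.* 119. The open question, conjecture and simulations are cited from Sections 3.2 and 4 of arXiv:2111.14061.

Cule, M. and Samworth, R. (2010). Theoretical properties of the log-concave maximum likelihood estimator of a multidimensional density. *Electron. J. Stat.* 4.

Freedman, D. (1999). On the Bernstein–von Mises theorem with infinite-dimensional parameters. *Ann. Statist.* 27.

Geskus, R. B. and Groeneboom, P. (1997). Asymptotically optimal estimation of smooth functionals for interval censoring, part 2. *Statist. Neerlandica* 51.

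Groeneboom, P. (1996). Lectures on inverse problems. *Lecture Notes in Math.* 1648. Springer.

Groeneboom, P., Jongbloed, G. and Witte, B. I. (2010). Maximum smoothed likelihood estimation and smoothed maximum likelihood estimation in the current status model. *Ann. Statist.* 38.

Groeneboom, P. and Wellner, J. A. (1992). *Information Bounds and Nonparametric Maximum Likelihood Estimation.* Birkhäuser.

Hannig, J. (2009). On generalized fiducial inference. *Statist. Sinica* 19.

Hannig, J. (2013). Generalized fiducial inference via discretization. *Statist. Sinica* 23.

Hannig, J., Iyer, H., Lai, R. C. S. and Lee, T. C. M. (2016). Generalized fiducial inference: a review and new results. *J. Amer. Statist. Assoc.* 111.

Huang, J. and Wellner, J. A. (1995). Asymptotic normality of the NPMLE of linear functionals for interval censored data, case 1. *Statist. Neerlandica* 49.

Prékopa, A. (1973). On logarithmic concave measures and functions. *Acta Sci. Math. (Szeged)* 34.

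Sniekers, S. and van der Vaart, A. (2015). Credible sets in the fixed design model with Brownian motion prior. *J. Statist. Plann. Inference* 166.

Sonderegger, D. L. and Hannig, J. (2014). Fiducial theory for free-knot splines. In *Contemporary Developments in Statistical Theory.* Springer.

Stanley, R. P. (1986). Two poset polytopes. *Discrete Comput. Geom.* 1.

Thomas, K. and Hannig, J. (2026). Generalized fiducial inference for hybrid discrete–continuous count data: theory and application. arXiv:2609.38611.

van der Vaart, A. W. (1998). *Asymptotic Statistics.* Cambridge University Press.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer.

Walker, S. (2004). New approaches to Bayesian consistency. *Ann. Statist.* 32.
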